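\documentclass[english,letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem*{theorem-non}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\EK}{\mathcal E_K}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\vep}{\varepsilon}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\h}{\mathfrak h}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title{Almost Self-Dual Metrics in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every closed connected oriented $4n$-manifold with $n\geq2$, the infimum of the Thorpe--Kulkarni energy equals the lower bound given by the top Pontryagin number. Thus the sign of that number is the only obstruction to metrics that are arbitrarily close to higher self-dual in $L^2$. The proof rests on a result about all conformal energies built algebraically from the Weyl tensor, in any dimension $m\geq5$. Under repeated connected sum with one fixed conformally flat manifold, the infimum of such an energy converges to the best bound supplied by Chern--Weil theory. For $\int|W|^{m/2}$, the limit is zero exactly when all Pontryagin numbers vanish.
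\end{abstract}

\maketitle

\section{Introduction}

The signature formula bounds the Weyl energy of a closed oriented four-manifold from below,
$$
\int_M|\hat W|^2\,dV_g\geq12\pi^2|\tau(M)|,
$$
with equality for self-dual and anti-self-dual metrics. A basic problem is to decide whether topology imposes anything more. Kobayashi \cite{Kob} began the study of the infimum of this energy, and of its analogue $\int|W|^{m/2}$ in dimension $m$. Two of the main existence theorems in dimension four hold after a connected sum. Taubes \cite{Tau} proved that $M\#k\overline{\CP}{}^2$ is anti-self-dual for large $k$, and Kapovich \cite{Kap} proved that every closed spin four-manifold is a connected summand of a conformally flat one.

Aazami \cite{Aaz} recently extended self-duality to dimension $4n$. Let $K=K_{2n}$ be the trace-free part \cite{Kul} of Thorpe's tensor $R_{2n}$ \cite{Tho}. Its operator $\hat K$ on $\Lambda^{2n}$ splits into blocks $\hat K^\pm$ on the eigenspaces of the Hodge star, and a metric is \emph{higher self-dual} if $\hat K^-=0$. The energies
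$$
\EK=\int_M|\hat K|^2\,dV_g,\qquad \EK^\pm=\int_M|\hat K^\pm|^2\,dV_g
$$
are conformally invariant; see also \cite{Kas}. The main result of \cite{Aaz} is that
\begin{equation}\label{eq:aaz}
\EK^+-\EK^-=\gamma_np_n(M),\qquad \gamma_n=(2\pi)^{2n}\Big(\frac{2^nn!}{(2n)!}\Big)^2.
\end{equation}
Hence $\EK\geq\gamma_n|p_n(M)|$, and equality is shown there to hold on $\CP^{2n}$.

Is this bound sharp on other manifolds? There are reasons to doubt it when $n\geq2$. The equation $\hat K^-=0$ is heavily overdetermined, and the bound ignores the fundamental group, the signature, and every Pontryagin number but one. Nevertheless, it is always sharp.

\begin{theorem-non}
If $M$ is a closed connected oriented $4n$-manifold and $n\geq2$, then
$$
\inf_g\EK(g)=\gamma_n|p_n(M)|.
$$
In particular, $M$ has metrics with $\EK^-$ arbitrarily small if and only if $p_n(M)\geq0$.
\end{theorem-non}

For example, the infimum is zero on every product of $2n$ closed oriented surfaces. It is also zero on $9\,\CP^4\#10\,\overline{\CP^2\times\CP^2}$, whose signature is $-1$.

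Most of the proof applies to any conformal energy. Let $\Phi\geq0$ be a continuous $SO(m)$-invariant function of the Weyl tensor, positively homogeneous of degree $m/2$. Put
$$
\I_\Phi(M)=\inf_g\int_M\Phi(W)\,dV_g,\qquad
b_\Phi(M)=\sup\{P[M]:P\leq\Phi\}.
$$
Here $P$ runs over the polynomials in the Pontryagin forms of total degree $m$, and $P\leq\Phi$ is a pointwise inequality on algebraic curvature tensors. Clearly $\I_\Phi\geq b_\Phi$. Our second result says that, stably, there are no other lower bounds.

\begin{theorem-non}
For each $m\geq5$ there is a closed conformally flat $m$-manifold $X_m$ such that
$$
\lim_{k\to\infty}\I_\Phi(M\#kX_m)=b_\Phi(M)
$$
for every $\Phi$ and every closed connected oriented $m$-manifold $M$. For $\Phi=|W|^{m/2}$, the limit is zero if and only if all Pontryagin numbers of $M$ vanish.
\end{theorem-non}

Earlier results on $\inf\int|W|^{m/2}$ include its subadditivity and its vanishing in the presence of a free circle action \cite{Kob}, its relation to the Yamabe invariant \cite{ABKS}, and the decrease of the four-dimensional energy under certain connected sums \cite{MM}. Our results concern infima. We do not claim that these are attained, we do not treat dimension four, and we do not know whether the summands $X_m$ are needed when $\Phi=|W|^{m/2}$.

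Section \ref{sec:energies} fixes notation and computes $b_\Phi$ for $\Phi=|\hat K|^2$. Section \ref{sec:fillings} uses Kleinian groups to fill immersed spheres by conformally flat manifolds. Section \ref{sec:torsion} combines these fillings with the wrinkling theorem of Eliashberg and Mishachev to convert a connection with torsion into a metric of comparable Weyl energy. Section \ref{sec:cancel} solves the resulting problem about connections and proves the second theorem. Section \ref{sec:surgery} shows that $\inf\EK$ does not increase under surgery of codimension at least four, which removes the summands and proves the first theorem.

\section{Conformal energies and Pontryagin forms}\label{sec:energies}

Throughout, $m\geq5$, everything is smooth unless stated otherwise, and ``conformally flat'' means locally so. We regard a curvature tensor either as a skew matrix $\Omega$ of two-forms or as a double form. Double forms are multiplied by the rule
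$$
(a\otimes b)(a'\otimes b')=(a\wedge a')\otimes(b\wedge b').
$$
Thorpe's tensor is a constant multiple of $R^n$, and $K$ is its projection orthogonal to the multiples of $g$ \cite{Kul,Aaz}. Therefore $K$ depends only on $W$, and
\begin{equation}\label{eq:KR}
|\hat K|\leq C|R^n|.
\end{equation}
We write $\I_K$ and $b_K$ when $\Phi=|\hat K|^2$, and $\Phi(R)$ for the value of $\Phi$ on the Weyl part of $R$.

An invariant polynomial $P$ of degree $m/2$ on $\so(m)$ assigns to an $\so(m)$-valued two-form $F$ on $\R^m$ an $m$-form, which we write as $P(F)\,dV$. The corresponding characteristic number of $M$ is $P[M]$. These polynomials are spanned by the Pfaffian, if $m$ is even, and by the \emph{Pontryagin polynomials}, if $4$ divides $m$. For a Pontryagin polynomial, $P(R)$ depends only on $W$ \cite{Ave} and changes sign when $R$ is pulled back by a reflection.

\begin{lemma}[\cite{Kob}]\label{lem:sum}
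$\I_\Phi$ does not increase under oriented surgery on a pair of points. In particular, $\I_\Phi(M\#X)\leq\I_\Phi(M)$ if $X$ is conformally flat.
\end{lemma}

\begin{proof}
Cutting off in normal coordinates at radius $\rho$ makes a metric flat near a point and keeps the curvature bounded. The energy changes by $O(\rho^m)$. Two flat punctured balls can then be glued by an inversion.
\end{proof}

\begin{lemma}\label{lem:dual}
Given $M$ and $\vep>0$, there are finitely many algebraic curvature tensors $R_i$ with $\sum\Phi(R_i)<b_\Phi(M)+\vep$ such that $\sum P(R_i)=P[M]$ for every invariant polynomial $P$ of degree $m/2$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of Pontryagin polynomials, and let $\ell_R\in\mathcal P^*$ be evaluation at $R$. The set of all $\ell_R$ is closed under multiplication by real numbers. It spans $\mathcal P^*$, since Pontryagin numbers are linearly independent \cite{MS}. Hence
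$$
\phi(\ell)=\inf\Big\{\sum\Phi(R_i):\sum\ell_{R_i}=\ell\Big\}
$$
is a finite sublinear function. By Hahn--Banach there is $P\in\mathcal P$ with $P\leq\phi$ and $P[M]=\phi([M])$. Then $P\leq\Phi$, so $\phi([M])\leq b_\Phi(M)$. This handles $\mathcal P$. If $m$ is even, correct the Pfaffian by appending a nonnegative multiple of the curvature tensor of $S^m$ or of $\mathbb H^2\times S^{m-2}$. Both have $W=0$, and their Pfaffians have opposite signs.
\end{proof}

The next result explains why $\EK$ detects only one Pontryagin number.

\begin{prop}\label{prop:algebra}
In dimension $4n$, we have $b_K(M)=\gamma_n|p_n(M)|$.
\end{prop}

\begin{proof}
By \cite[Theorems 2 and 3]{Aaz}, $\gamma_n|p_n(R)|\leq|\hat K|^2$ pointwise, and both sides are equal and positive for the Fubini--Study metric. It therefore suffices to show that every nonzero $P\in\mathcal P$ with $P\leq|\hat K|^2$ is a multiple of $p_n$. Applying a reflection gives $|P|\leq|\hat K|^2$.

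View $P$ as a symmetric polynomial of degree $n$ in the squares of the formal roots $x_1,\ldots,x_{2n}$, and expand
$$
P=\sum_{j=0}^Jx_1^{2j}P_j(x_2,\ldots,x_{2n}),\qquad P_J\neq0.
$$
If $J\leq1$, then $P$ is a multiple of the elementary symmetric polynomial $p_n$. Suppose that $J\geq2$, and split
$$
\R^{4n}=\R^2\oplus\R^{4J-2}\oplus\R^{4(n-J)}.
$$
Let $v=e^1\wedge e^2$, and let $c$ be a symplectic form on the second summand. By the independence of Pontryagin numbers, there is a curvature tensor $R_0$ on the third summand with $P_J(R_0)\neq0$. Subtract from $v\otimes c+c\otimes v$ its totally skew part and rescale. This gives a curvature tensor $S$ with $S_{12ij}=c_{ij}$, each of whose nonzero components has exactly two indices in $\{1,2\}$. Put
$$
R=R_0+sS+\kappa\,v\otimes v.
$$
A nonzero monomial of $R^n$ has at most four indices in $\{1,2\}$. By \eqref{eq:KR},
\begin{equation}\label{eq:growth}
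|P(R)|\leq C(1+s^4+\kappa^2).
\end{equation}

On the other hand, $\kappa$ enters $\Omega$ only through the term $\kappa v$ in $\Omega_{12}$. Since $v\wedge v=0$, the number $P(R)$ is affine in $\kappa$. In computing the coefficient of $\kappa$ we may discard $e^1$ and $e^2$ from all other two-forms. The matrix $\Omega$ then becomes block diagonal, with blocks $sc$ and $R_0$. Up to normalization, the coefficient is
$$
\sum_{j=1}^J2j\,s^{2j-1}\,v\wedge c^{2j-1}\wedge P_j(R_0),
$$
which has degree exactly $2J-1$ in $s$. Comparing $\kappa=s^2$ with $\kappa=-s^2$ in \eqref{eq:growth} gives $s^{2J+1}=O(s^4)$ as $s\to\infty$. This is impossible for $J\geq2$.
\end{proof}

\section{Conformally flat fillings}\label{sec:fillings}

Let $\X$ be the class of closed connected oriented $m$-manifolds that admit a conformally flat metric and bound a compact parallelizable manifold. It contains $S^m$ and $S^1\times S^{m-1}$, and it is closed under connected sum.

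\begin{defn}
An immersion $S^{m-1}\to\R^m$ is \emph{fillable} if, for some $X\in\X$, there is a conformally flat metric on $D^m\#X$ for which the immersion extends to an orientation-preserving conformal immersion of a collar of the boundary.
\end{defn}

We will show that this property depends only on the regular homotopy class. We use the following known facts.
\begin{enumerate}
\item Some torsion-free cocompact lattice $\Gamma<\operatorname{Isom}^+(\mathbb H^m)$ embeds as a quasiconvex subgroup of a finitely generated right-angled Coxeter group $G$ \cite{BHW,HW}. It then acts with finitely many orbits on a convex set $\mathsf C\ni1$ of vertices of the Cayley graph of $G$ \cite{Hag}.
\item Every closed hyperbolic manifold has a stably parallelizable finite cover \cite{Sul,Oku}. We may thus assume that $\mathbb H^m/\Gamma$ is stably parallelizable.
\item In $G$, finite sets have finite convex hulls, and three pairwise intersecting convex sets have a common point. A convex set is a strict fundamental domain for the group generated by the reflections in its bounding walls, and these are Coxeter generators of that group \cite{Dav,Hag}.
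\end{enumerate}
The use of (3) below goes back to Scott \cite{Sco}. Let $B$ be the closed ball model of $\mathbb H^m$.

\begin{lemma}\label{lem:klein}
Let $C\subset B$ be compact, and suppose that $C\cap\partial B$ is the disjoint union of nonempty compact sets $C_+$ and $C_-$. There is a convex cocompact subgroup $\Lambda<\Gamma$, with limit set $L$ disjoint from $C$, such that $C$ embeds in the compact manifold $Y=(B\setminus L)/\Lambda$. Moreover, $\partial Y=\partial_+Y\sqcup\partial_-Y$, where $\partial_\pm Y$ is a union of components containing $C_\pm$.
\end{lemma}

\begin{proof}
Map $\mathsf C$ into $\mathbb H^m$ by a $\Gamma$-equivariant quasi-isometry. Let $\mathsf P\subset G$ be the convex hull of the ball of radius $T$ about $1$. Its complement is the union of finitely many half-spaces $\h_i$, one for each bounding wall. Let $r_i$ be the reflections in these walls.

The sets $\h_i\cap\mathsf C$ are convex and lie at distance more than $T$ from $1$. By the Morse lemma, their Euclidean diameters in $B$ are less than $\frac12\operatorname{dist}(C_+,C_-)$ for large $T$. Give $\h_i$ the label $\pm$ if the closure of $\h_i\cap\mathsf C$ in $B$ meets $C_\pm$, and the label $0$ otherwise. Two half-spaces with opposite signs each meet $\mathsf C$, but have no common point in $\mathsf C$. By (3) they are disjoint. No edge joins them, since an edge crosses only one wall.

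Let $G_0$ be generated by the $r_i$ with label $0$, and let $\mathsf Q=G_0\mathsf P$. This set is connected. An edge leaving $\mathsf Q$ crosses the wall of a reflection $wr_iw^{-1}$ with $w\in G_0$ and $r_i\notin G_0$, and by (3) such a wall crosses no edge of $\mathsf Q$. Hence $\mathsf Q$ is convex.

A strict fundamental domain for $G_0$ is the complement $\mathsf P_0$ of the half-spaces labelled $0$. Each vertex of $\mathsf P_0\setminus\mathsf P$ receives a sign from the half-spaces containing it. Extend the signs $G_0$-invariantly to $G\setminus\mathsf Q$. The folding map $G\to\mathsf P_0$ does not increase distances, so adjacent vertices never have opposite signs.

Put $\Lambda=\Gamma\cap G_0$. The set $\mathsf C$ is a finite union of cosets of $\Gamma$, and $\mathsf Q$ is a finite union of cosets of $G_0$. So the convex set $\mathsf C\cap\mathsf Q$ is a finite union of cosets of $\Lambda$. It follows that $\Lambda$ is convex cocompact and that $L$ is the accumulation set of $\mathsf C\cap\mathsf Q$.

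If $\xi\in\partial B\setminus L$, geodesics of $\mathsf C$ between vertices near $\xi$ stay near $\xi$, and so avoid $\mathsf Q$. All vertices near $\xi$ therefore have the same sign. This divides $\partial B\setminus L$ into two $\Lambda$-invariant open sets, whose quotients are $\partial_\pm Y$. If $\xi\in C_\pm$, the vertices of $\mathsf C$ near $\xi$ lie outside $\mathsf P$ and belong only to half-spaces $\h_i$ labelled $\pm$. Thus $\xi\notin L$, and $\xi$ has sign $\pm$.

Finally, only finitely many $\gamma\in\Lambda$ satisfy $\gamma C\cap C\neq\emptyset$. By residual finiteness, a subgroup of finite index omits all the nontrivial ones.
\end{proof}

\begin{lemma}\label{lem:branch}
Let $\Sigma$ be a smooth $(m-2)$-sphere in the boundary of a round ball $B\subset S^m$, and let $\hat S\to S^m$ be the double cover branched along $\Sigma$. The complement in $\hat S$ of any neighborhood of $\Sigma$ embeds conformally in some conformally flat $X\in\X$.
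\end{lemma}

\begin{proof}
The sphere $\Sigma$ divides $\partial B$ into two regions. The space $\hat S$ consists of four copies of $B$, glued cyclically by reflection along these two regions in alternation. Apply Lemma \ref{lem:klein} with $C$ the complement in $B$ of a thin tube about $\Sigma$. Glue four copies of $Y$ in the same way, along $\partial_+Y$ and $\partial_-Y$ in alternation. The resulting closed manifold $X$ is a double cover of $(S^m\setminus L)/\Lambda$. It is conformally flat and contains the required part of $\hat S$.

By (2), $Y$ is stably parallelizable. So is $Y_2=Y\cup_{\partial_+Y}Y$, which is a two-sided hypersurface in $Y\times\R$. Since $X=\partial(Y_2\times[0,1])$, we have $X\in\X$.
\end{proof}

\begin{prop}\label{prop:fill}
An immersion $C^1$-close to a fillable one is fillable with the same $X$. An immersion regularly homotopic to a fillable one is fillable.
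\end{prop}

\begin{proof}
Fix an immersion and an immersed tubular neighborhood $S^{m-1}\times[-\delta,\delta]$, with outward coordinate $t$. After a reparametrization isotopic to the identity, each nearby immersion is the graph of a $C^1$-small function $f$. A filling of a graph can be extended out to $t=\delta$ and then cut along any nearby graph. This proves the first claim.

For the second claim, it suffices to show that if one sufficiently $C^1$-small graph is fillable, then all are. Cover $S^{m-1}\times\{0\}$ by the interiors of finitely many small round balls centered on it. Every small graph meets each of these balls transversally in a disk. By a partition of unity, we need only pass from $f_0$ to $f_1$ when the region between their graphs lies in a compact subset of the interior of one ball $B$.

Extend a filling of $f_0$ to a manifold $Y_0$ with boundary $t=\delta$. For some $\vep>0$ it contains the collar $\{f_0-2\vep<t\leq\delta\}$. Let $D$ be the disk in which the graph of $f_0-\vep$ meets $B$, and let $\Sigma=\partial D\subset\partial B$. Slit both $Y_0$ and $S^m=\R^m\cup\{\infty\}$ along $D$, and glue the banks crosswise. The region
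$$
\mathcal T=\{\min(f_0,f_1)\leq t\leq\delta\}
$$
embeds conformally in the resulting space, away from $\Sigma$. Indeed, its part above the graph of $f_0-\vep$ lies in $Y_0$. Its part below lies in $B$, is reached through $D$, and is placed in the new sheet $S^m$.

It remains to remove the branching. Let $U$ be a smooth ball neighborhood of $D$ in the collar of $Y_0$, small enough to embed in $\R^m$. The operation above replaces $U$ by $\hat S\setminus U'$, where $U'$ is the ball $S^m\setminus U$ in the first sheet of $\hat S$. Apply Lemma \ref{lem:branch} to a neighborhood of $\Sigma$ whose closure misses $\overline{U'}$ and $\mathcal T$, and replace $U$ by $X\setminus U'$ instead. This gives a conformally flat structure on $Y_0\#X$ in which $\mathcal T$ is a collar of the boundary. Deleting $\{f_1<t\leq\delta\}$ leaves a filling of $f_1$.
\end{proof}

The device of trading a fold for a branch locus by attaching a sphere appears in Gromov's treatment of ramified maps \cite{Gro}. The point here is that the branch locus lies in a round hypersphere, so that Lemma \ref{lem:klein} removes it.

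\section{Removing torsion}\label{sec:torsion}

We now show that, up to a dimensional constant and summands from $\X$, the Weyl energy can be made as small as the energy of any metric connection. As in Thurston's construction of foliations \cite{Thu}, we first solve the problem outside a collection of holes and then fill the holes.

By Nash's theorem \cite{Nash2}, there is $d=d(m)$ such that every closed Riemannian $m$-manifold embeds isometrically in $\R^d$. Let $\mathrm{Gr}$ be the Grassmannian of oriented $m$-planes in $\R^d$. Foliate
$$
Z=\mathrm{Gr}\times\R\times(\R^d/\mathbb Z^d)
$$
by the leaves $\{(\Pi,t)\}\times(z+\Pi)$, and let $l$ be their codimension. A \emph{box} is an embedding $\beta\colon D^m\times D^l\to Z$ that maps each $D^m\times\{w\}$ into a leaf, preserving orientation. Its \emph{core} is $\beta(\frac12D^m\times\frac12D^l)$. Given $\sigma\colon Z\to\R^d$ with $\sigma(\Pi,t,z)\in\Pi$, define for each $\zeta=(\Pi,t,z)$ the map
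$$
u_\zeta\colon\Pi\to\Pi,\qquad u_\zeta(y)=t^2y+\sigma(\Pi,t,z+y).
$$

\begin{lemma}\label{lem:wrinkle}
There is such a $\sigma$, vanishing for $|t|\geq\frac34$, and there are finitely many disjoint boxes in $\{|t|<\frac34\}$, such that $\det du_\zeta(0)>0$ for all $\zeta$ outside the interiors of the cores.
\end{lemma}

\begin{proof}
We use the fibered wrinkling theorem (\cite{EM1}; see \cite[4.4.2]{EM2} for the equidimensional case). Let $V\subset\R^m\times\R^l$ be open, with coordinates $(y,w)$. Call a pair $u\colon V\to\R^m$, $\mathsf L\colon V\to GL^+(m)$ \emph{holonomic} where $\mathsf L=d_yu$. The theorem states that a pair which is holonomic near a closed set $V_0$ is homotopic, relative to a neighborhood of $V_0$, to a fibered wrinkled map with its regularized differential. Such a pair is holonomic outside small neighborhoods of disjoint balls, each of which is the unit ball in suitable fiber-preserving coordinates. Each of these balls has arbitrarily small neighborhoods that are boxes.

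Given a compact set $V_1\subset V$, enclose in boxes the finitely many balls that meet $V_1$, and cut off the homotopy outside a neighborhood of $V_1$ and these boxes. The pair has then been changed only on a compact subset of $V\setminus V_0$. It is holonomic near $V_1$ and near the boxes, except on a compact subset of the interiors of the boxes.

On $Z$, start with $\sigma=0$ and $\mathsf L=\ell(t)\id$, where $\ell>0$ and $\ell(t)=t^2$ for $|t|\geq\frac12$. Cover $\{|t|\leq\frac34\}$ by finitely many compact sets, each in a foliation chart whose leaf coordinate is $y\in\Pi\cong\R^m$. In such a chart, choosing $\sigma$ is the same as choosing $u=t^2y+\sigma$. Apply the preceding paragraph to these compact sets in turn. At each stage, $V$ is the chart minus the earlier exceptional sets. The set $V_0$ is the part of $V$ lying in $\{|t|\geq\frac34\}$, in the compact sets already treated, or in the earlier boxes. At the end, reparametrize the boxes so that the exceptional sets lie in the interiors of the cores.
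\end{proof}

Fix $\sigma$ and the boxes. It is essential that they depend only on $m$.

\begin{prop}\label{prop:torsion}
There are a constant $C_1$ and a finite set $\X_0\subset\X$, depending only on $m$, with the following property. Let $(N,g)$ be closed, connected and oriented, and let $A\subset N$ be compact. Let $\nabla$ be a metric connection on $TN$, with curvature $F$, that is torsion-free near $A$. For each $\vep>0$ there is a manifold $N'$, obtained by summing $N$ with members of $\X_0$ away from $A$, and a metric $g'$ on $N'$ equal to $g$ near $A$, such that
$$
\int_{N'\setminus A}|W_{g'}|^{m/2}\,dV_{g'}\leq C_1\int_{N\setminus A}|F|^{m/2}\,dV_g+\vep.
$$
\end{prop}

\begin{proof}
\emph{Step 1: an oscillating coframe.} Embed $N$ isometrically in $\R^d$. Choose $\psi\colon N\to[0,1]$ equal to $1$ near $A$ and supported in an open set on which $\nabla$ is torsion-free. For small $r>0$, define
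$$
j_r(x)=\big(T_xN,\psi(x),x/r\big)\in Z,\qquad
s_r=\frac{r}{\psi^2+r^{3/2}}\,\sigma\circ j_r,\qquad
e_r=\theta+\nabla s_r.
$$
Here $s_r$ is a vector field on $N$, and $\theta=\id$ is the tautological $TN$-valued one-form. Where $e_r$ is invertible, $|e_r|^2$ is a metric. It equals $g$ near $A$.

\emph{Step 2: the coframe is almost exact.} Fix $\rho=\rho(m)$ larger than the leafwise diameter of every disk $\beta(D^m\times\{w\})$. Given $x_0\in N$, put
$$
\zeta=j_r(x_0),\qquad t=\psi(x_0),\qquad c=t^2+r^{3/2}.
$$
Use the coordinates $x=\exp_{x_0}(ry)$, $|y|\leq\rho$, and trivialize $TN$ by $\nabla$-parallel transport along rays. The error terms below are measured in $C^3$ with respect to $y$. They may depend on $N,g,\nabla,\psi$, but are uniform in $x_0$ as $r\to0$.

The connection form $\omega$ and the torsion $T$ satisfy
$$
\omega=\tfrac12r^2F_{x_0}(y,dy)+O(r^3),\qquad
\theta=r\,dy+O(r^2),\qquad d\theta=T-\omega\wedge\theta.
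$$
Let $H$ be the homotopy operator of the Poincar\'e lemma, so that $\theta=dH\theta+Hd\theta$. With $\hat s=(c/r)s_r$, we obtain
\begin{equation}\label{eq:split}
\frac cr\,e_r=du+\eta,\qquad u=\frac crH\theta+\hat s,\qquad
\eta=\omega\hat s+\frac crH(T-\omega\wedge\theta).
\end{equation}
We have $\psi^2-t^2=O(rt+r^2)=O(r^{1/4}c)$. Also, $j_r(\exp_{x_0}ry)$ differs by $O(r)$ from the point $\zeta+y$ of the leaf through $\zeta$. Therefore
\begin{equation}\label{eq:close}
u=u_\zeta+o(1).
\end{equation}
If $t\neq0$, then $T$ vanishes on the coordinate ball for small $r$. If $t=0$, then $c/r=r^{1/2}$ and $T=O(r^2)$. In both cases
\begin{equation}\label{eq:eta}
\|\eta\|_{C^2}\leq C(m)\,r^2\big(|F(x_0)|+o(1)\big).
\end{equation}

\emph{Step 3: the curvature estimate.} Consider a point at which $j_r$ avoids the cores. By Lemma \ref{lem:wrinkle} and \eqref{eq:close}, the inverse of $du$ and the first three derivatives of $u$ are bounded there in terms of $m$ alone. The metric $|du|^2$ is flat, so the curvature of $|du+\eta|^2$ is at most $C(m)\|\eta\|_{C^2}$. Conformal invariance and $dV_g=(1+o(1))r^m\,dy$ now give
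\begin{equation}\label{eq:density}
|W|^{m/2}\,dV\leq C_1\big(|F|+o(1)\big)^{m/2}\,dV_g.
\end{equation}

\emph{Step 4: fill the holes.} Suppose that $j_r(x_0)$ lies in the core of a box $\beta$, and write $\beta^{-1}\circ j_r=(v,w)$. In the coordinates $y$, the map $j_r$ is $C^3$-close to a parametrization of a leaf. Hence $v$ maps a disk $\Delta\ni x_0$ diffeomorphically onto $\{|v|\leq0.9\}$, and $w$ is nearly constant near $\Delta$. This disk is a connected component of $j_r^{-1}\beta(\{|v|\leq0.9\}\times D^l)$. Two such disks are therefore equal or disjoint. There are finitely many of them, and they miss a neighborhood of $A$. Outside their subdisks $\{|v|\leq\frac12\}$, the map $j_r$ avoids all cores.

Choose one base point $x_0$ for each $\Delta$. In \eqref{eq:split}, multiply $\eta$ by a fixed function of $v$ that is $0$ for $|v|\leq0.7$ and $1$ for $|v|\geq0.8$. After enlarging $C_1$, the estimates \eqref{eq:eta} and \eqref{eq:density} remain valid for $|v|\geq0.6$. Near the sphere $|v|=0.6$ the conformal structure is now that of $|du|^2$.

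On each disk $\beta(D^m\times\{w\})$, the maps $u_\zeta$ define a map $u_w\colon D^m\to\R^m$, up to translation, which we may take to depend smoothly on $w$. Every $u_w$ is an orientation-preserving immersion near $|v|=0.6$. When $|w|=1$, it is one on all of $D^m$. By Proposition \ref{prop:fill}, the restriction of every $u_w$ to $|v|=0.6$ is fillable. By compactness and the first claim of that proposition, a finite set $\X_0$ fills all immersions sufficiently close to these. By \eqref{eq:close}, this includes the restriction of $u$ when $r$ is small.

Replace each subdisk $\{|v|\leq0.6\}$ by its filling. The conformal structures fit together, and the fillings have $W=0$. Integrating \eqref{eq:density} and taking $r$ small completes the proof.
\end{proof}

\section{Cancelling curvature}\label{sec:cancel}

Connections are more flexible than metrics, because two connections can be glued along a hypersurface as soon as their restrictions to it agree. We use this to cancel regions of curvature against their mirror images.

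Let $\mathbb V=\Lambda^2(\R^m)^*\otimes\so(m)$. Let $Q$ be the quotient of the unit sphere of $\mathbb V$ by $SO(m)\times SO(m)$, where the two groups act separately on the two factors. It is a compact metric space. A reflection of $\R^m$, acting on the first factor only, induces an isometric involution $x\mapsto\bar x$ of $Q$. We extend each function $f$ on $Q$ to $\mathbb V$ by homogeneity of degree $m/2$.

A \emph{configuration} is a compact oriented Riemannian $m$-manifold $N$, possibly disconnected or with boundary, together with an oriented Euclidean bundle $E$ of rank $m$ and a metric connection on $E$. Its curvature defines a measure $\mu$ on $Q$ by
\begin{equation}\label{eq:measure}
\int_Qf\,d\mu=\int_Nf(F)\,dV.
\end{equation}
The total mass of $\mu$ is the \emph{energy} $\int|F|^{m/2}$. Write $\bar\mu$ for the image of $\mu$ under the involution. On signed measures of total mass zero we use the Kantorovich--Rubinstein norm
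$$
\|\lambda\|=\sup\Big\{\int f\,d\lambda:\operatorname{Lip}f\leq1\Big\}.
$$
By Arzel\`a--Ascoli, $\|\mu-\bar\mu\|$ is continuous under weak convergence of sequences of measures $\mu$. By \emph{adding a handle} we mean an oriented surgery on two interior points, with $E$ extended as an oriented bundle over the trace of the surgery.

\begin{lemma}\label{lem:cancel}
If $\|\mu-\bar\mu\|<\vep$, then the energy can be made less than $C_2\vep$ by adding handles and changing the metric and connection away from $\partial N$. Here $C_2$ depends only on $m$.
\end{lemma}

\begin{proof}
By Kantorovich--Rubinstein duality \cite{Vil}, there is a measure $\pi$ on $Q\times Q$ with both marginals equal to $\mu$ and $\int\operatorname{dist}(x,\bar y)\,d\pi<\vep$. Partition $Q$ into finitely many Borel sets $Q_a\ni x_a$ of diameter less than $\delta$. Put
$$
\pi_{ab}=\pi(Q_a\times Q_b),\qquad d_{ab}=\operatorname{dist}(x_a,\bar x_b).
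$$
Choose unit vectors $F_{ab},F'_{ab}\in\mathbb V$ representing $x_a,\bar x_b$ with $|F_{ab}-F'_{ab}|=d_{ab}$.

On $\{F\neq0\}$ use the metric $|F|g$. In this metric $F$ has unit norm, and volume equals energy. Partition this set into Borel sets $U_{ab},U'_{ab}$, each of volume $\pi_{ab}/2$, on which the class of $F$ lies in $Q_a$ and $Q_b$ respectively. Near each point of $U_{ab}$ there are a positively oriented chart and an oriented orthonormal frame of $E$ in which the metric is $\delta$-close to Euclidean and $|F-F_{ab}|<2\delta$. The same holds for $U'_{ab}$ and $F'_{ab}$ with negatively oriented charts.

Approximate these Borel sets from inside by finitely many disjoint compact sets, each in the interior of $N$ and in one such chart. Covering them by fine grids, we find for small $\rho$ disjoint coordinate cubes of side $\rho$, equally many for $U_{ab}$ and for $U'_{ab}$. We may take at most $\pi_{ab}\rho^{-m}$ cubes for each, and arrange that the volume left uncovered tends to zero with $\delta$. Round the corners of the cubes slightly, and match those of $U_{ab}$ with those of $U'_{ab}$.

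Identify a matched pair with one convex body $D$ through the charts. The connection forms $\omega,\omega'$ in radial gauge satisfy
$$
|\omega|,|\omega'|\leq C\rho,\qquad|d\omega|,|d\omega'|\leq C,\qquad
|\omega-\omega'|\leq C\ell,
$$
where $\ell=\rho(d_{ab}+\delta)$ and $C=C(m)$. Remove both copies of $D$ and join the boundaries by $\partial D\times[0,\ell]$. The two charts have opposite orientations, so this adds a handle. Give the cylinder the product metric and the connection that interpolates linearly between the restrictions of $\omega$ and $\omega'$. Its curvature is bounded in terms of $m$, so its energy is at most $C\rho^m(d_{ab}+\delta)$.

At each seam the two connections have the same tangential part. Pull back by a Lipschitz-bounded smooth change of the normal coordinate that is constant near the seam, and interpolate the metrics. This gives smooth data. The curvature stays bounded and the layer can be arbitrarily thin, so the cost is arbitrarily small. The final energy is at most $C\sum\pi_{ab}(d_{ab}+\delta)+o(1)$ as $\delta\to0$, and this is less than $C\vep$ for small $\delta$.
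\end{proof}

For a metric $g$ on $S^m$ and $a\in\Omega^1(S^m,\so(m))$, let $\mu_{g,a}$ be the measure \eqref{eq:measure} with $da$ in place of $F$. It is the weak limit, as $k\to\infty$, of the measures of $k$ disjoint copies of $(S^m,g)$ carrying the connection $k^{-2/m}a$ on the trivial bundle. The next lemma is a version of the classical description of null Lagrangians \cite{BCO}.

\begin{lemma}\label{lem:null}
Let $f$ be continuous on $Q$, with $f(\bar x)=-f(x)$ and $\int f\,d\mu_{g,a}=0$ for all $g,a$. Then $f(F)=P(F)$ for an invariant polynomial $P$ of degree $m/2$. If $m$ is odd, then $f=0$.
\end{lemma}

\begin{proof}
Choose $g$ Euclidean on a unit cube, and choose $a$ with $da$ equal to a given constant $F$ there. The hypothesis implies that $\int f(F+db)=f(F)$ over the cube whenever $b$ is supported in its interior. Take $b=k^{-1}\psi(x)\phi(kx^i)c$, where $\psi$ is a cutoff, $\phi$ has period one, and $c$ is a constant $\so(m)$-valued one-form. Letting $k\to\infty$ and then $\psi\to1$ gives
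$$
\int_0^1f\big(F+\phi'(s)\,dx^i\wedge c\big)\,ds=f(F).
$$
Since $\phi$ is arbitrary, $f$ is affine in each direction $dx^i\wedge c$.

It follows that $f$ is a polynomial in the components of the $F_{ij}\in\so(m)$, and that each index $i$ occurs at most once in each monomial. Homogeneity of degree $m/2$ forces $f=0$ for odd $m$. For even $m$ it forces each index to occur exactly once. Then $f$ is a sum of multilinear forms in $F_{i_1j_1},\ldots,F_{i_{m/2}j_{m/2}}$, one for each pairing of the indices. Permuting the coordinates multiplies $f$ by the sign of the permutation. Hence these forms all equal one symmetric form $P$, up to the sign of the pairing. This says that $f(F)\,dV=P(F\wedge\cdots\wedge F)$. Invariance under the second copy of $SO(m)$ makes $P$ an invariant polynomial.
\end{proof}

Let $\X_1$ consist of $\X_0$, of $S^1\times S^{m-1}$, and, if $m$ is even, of $Y^4\times S^{m-4}$. Here $Y^4$ is a fixed closed stably parallelizable hyperbolic manifold with $\chi(Y^4)\geq2$. Then $\X_1\subset\X$. Let $X_m\in\X$ be the connected sum of all members of $\X_1$.

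\begin{thm}[Stable infimum]\label{thm:stable}
For every $\Phi$ and every closed connected oriented $m$-manifold $M$,
$$
\lim_{k\to\infty}\I_\Phi(M\#kX_m)=b_\Phi(M).
$$
\end{thm}

\begin{proof}
Since $X_m$ bounds, every term of the sequence is at least $b_\Phi(M)$. By Lemma \ref{lem:sum}, it suffices to find metrics of energy arbitrarily close to $b_\Phi(M)$ on connected sums of $M$ with members of $\X_1$. Fix $\vep>0$, and take tensors $R_i$ as in Lemma \ref{lem:dual}.

\emph{Step 1: realize the tensors $R_i$ on balls.} Let $D\subset\R^m\subset S^m$ be a ball of unit volume. Let $\psi$ be a compactly supported cutoff equal to $1$ near $D$, and let $g_*$ be a metric on $S^m$ that is Euclidean near the support of $\psi$. Choose symmetric tensors $h_i$ with quadratic coefficients such that $g_*+\lambda\psi h_i$ has curvature $\lambda R_i+O(\lambda^2)$ near $D$. Let $\omega_{i,\lambda}$ be its Levi-Civita form in the orthonormalized coordinate frame. Put the connection
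$$
\psi\,\omega_{i,\lambda}=\lambda a_i+O(\lambda^2)
$$
on the trivial bundle over $S^m$. Near $D$ it is identified with the Levi-Civita connection, and $da_i=R_i$ there.

Take $k$ copies of this sphere for each $i$, with $\lambda=k^{-2/m}$. Let $A$ be the union of all copies of $D$. As $k\to\infty$,
\begin{equation}\label{eq:onA}
\int_A\Phi(W)\,dV\longrightarrow\sum\Phi(R_i)<b_\Phi(M)+\vep.
\end{equation}
The measure of the complement of $A$ converges weakly to $\sum\mu_i$, where $\mu_i$ is defined by $da_i$ on $(S^m\setminus D,g_*)$. By Stokes' theorem, $\int P\,d\mu_i=-P(R_i)$ for every invariant polynomial $P$ of degree $m/2$. Let $\mu_M$ be the measure of the Levi-Civita connection of any metric on $M$. Then $\mu_0=\mu_M+\sum\mu_i$ satisfies
\begin{equation}\label{eq:zero}
\int P\,d\mu_0=0\qquad\text{for all such }P.
\end{equation}

\emph{Step 2: make the remaining curvature almost symmetric.} The finite sums of the measures $\mu_{g,a}-\bar\mu_{g,a}$ form a real vector space, because we can rescale $a$ and pull back by a reflection. We claim that $\mu_0-\bar\mu_0$ lies in its closure.

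Every continuous linear functional for the Kantorovich--Rubinstein norm is integration against a Lipschitz function $f$. If the functional vanishes on this vector space, then Lemma \ref{lem:null} applies to $f(x)-f(\bar x)$. By \eqref{eq:zero}, the functional then vanishes on $\mu_0-\bar\mu_0$. The claim follows from Hahn--Banach.

Thus there are finitely many pairs $(g,a)$ such that $\mu_1=\mu_0+\sum\mu_{g,a}$ satisfies $\|\mu_1-\bar\mu_1\|<\vep$. For each pair take $k$ further spheres with connection $k^{-2/m}a$. Let $N_0$ be the disjoint union of $M$ and all the spheres. For large $k$, the measure $\mu$ of $N_0\setminus\inte A$ satisfies $\|\mu-\bar\mu\|<\vep$, and the integral in \eqref{eq:onA} is less than $b_\Phi(M)+\vep$.

\emph{Step 3: cancel.} Apply Lemma \ref{lem:cancel} to $N_0\setminus\inte A$, put $A$ back, and keep only the component $N$ that comes from $M$. It is a connected sum of $M$ with copies of $S^1\times S^{m-1}$. Its connection is still Levi-Civita near $A$, and
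\begin{equation}\label{eq:offA}
\int_{N\setminus A}|F|^{m/2}\,dV<C_2\vep.
\end{equation}
On $N_0$ the bundle $E$ is stably isomorphic to the tangent bundle. This isomorphism extends over oriented one-handles, so the same holds on $N$.

\emph{Step 4: identify $E$ with the tangent bundle.} The group $\pi_m(BSO(m))$ acts on oriented bundles by reclutching along a ball. Let $\mathsf t$ be the class of $TS^m$. Obstruction theory for $S^m\to BSO(m)\to BSO(m+1)$ shows that $E\cong TN+j\mathsf t$ for some integer $j$. If $m$ is odd, then $2\mathsf t=0$.

Suppose that $TX$ is obtained from the trivial bundle by adding $j_X\mathsf t$. Then $T(N\#X)$ is obtained from the pullback of $TN$ by adding $(j_X-1)\mathsf t$. We have $j_X=0$ for $S^1\times S^{m-1}$, and $j_X=\chi(X)/2\geq2$ for $Y^4\times S^{m-4}$. After summing $N$ with suitably many copies of these manifolds and pulling back $E$, we therefore have $E\cong TN$.

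This operation preserves \eqref{eq:offA}. Indeed, we can first make the connection trivial on a ball of radius $\rho$ outside $A$, at a cost of $O(\rho^m)$, and then extend it trivially over the summands. Since $A$ is a disjoint union of balls and $GL^+(m)$ is connected, the isomorphism $E\cong TN$ can be deformed to the given one near $A$. Polar decomposition makes it an isometry.

\emph{Step 5: remove the torsion.} Proposition \ref{prop:torsion} now applies. By homogeneity, $\Phi\leq C_\Phi|W|^{m/2}$. From \eqref{eq:onA} and \eqref{eq:offA} we obtain, on a connected sum of $M$ with members of $\X_1$, a metric with
$$
\int\Phi(W)\,dV\leq b_\Phi(M)+\vep+C_\Phi(C_1C_2+1)\vep.
$$
The constants do not depend on $\vep$, so the theorem follows.
\end{proof}

\begin{cor}
The infimum of $\int|W|^{m/2}$ on $M\#kX_m$ tends to zero if and only if all Pontryagin numbers of $M$ vanish. It always does so when $m$ is not divisible by four.
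\end{cor}

\begin{proof}
Every Pontryagin polynomial is bounded in absolute value by a multiple of $|W|^{m/2}$. For this $\Phi$, therefore, $b_\Phi(M)=0$ exactly when every $P[M]$ is zero.
\end{proof}

\section{Surgery and the Thorpe--Kulkarni energy}\label{sec:surgery}

From now on $m=4n$. We remove the summands $X_m$ by surgery, following the strategy used for scalar curvature in \cite{GL,PY}. What makes this possible is that $R^n$ is affine in the second derivatives of a rank-one change of metric. For such changes, $\EK$ behaves like $\int|\nabla^2u|^2$ whatever the value of $n$.

Let $\Sigma$ be a closed submanifold of codimension $q\geq4$, and let $\rho$ be the distance to it. Fix $\phi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta$, the function $u=\phi(\log\rho/\log\delta)$ equals $1$ near $\Sigma$ and vanishes for $\rho\geq\delta$. As $\delta\to0$,
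\begin{equation}\label{eq:capacity}
\int_{\{\rho\leq\delta\}}\big(1+|du|^4+|\nabla^2u|^2\big)\,dV
\leq C\delta^q+\frac{C}{|\log\delta|^2}\int_{\delta^2}^\delta\rho^{q-5}\,d\rho\longrightarrow0.
\end{equation}

\begin{lemma}[Prescribing the metric]\label{lem:prescribe}
Let $g,g'$ be metrics on a closed $4n$-manifold, and let $\Sigma$ be a closed submanifold of codimension at least four. For each $\vep>0$ there is a metric equal to $g'$ near $\Sigma$ whose energy is less than $\EK(g)+\vep$.
\end{lemma}

\begin{proof}
As in \cite{Nash1}, every metric is a finite sum of squares of one-forms. We can thus pass from $g$ to $g+g'$ by adding squares one at a time, and then to $g'$ by subtracting them. Each step will be made inside the neighborhood of $\Sigma$ on which the previous one is complete. So we may assume that $g'=g\pm\alpha\otimes\alpha$.

Put $g_u=g\pm u\,\alpha\otimes\alpha$, with $u$ as above. These metrics are uniformly equivalent to $g$. In coordinates, the curvature of $g_u$ is a linear combination of the double forms
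$$
(dx^i\otimes dx^j)\,\partial_i\partial_jg_u\qquad\text{and}\qquad g_u^{ab}\,\Gamma_a\Gamma_b,
$$
where $\Gamma_a=\Gamma_{a,ij}\,dx^i\otimes dx^j$ collects the Christoffel symbols of the first kind. The part of $\Gamma_a$ that involves derivatives of $u$ is
$$
\pm\tfrac12\big(\alpha_a(du\otimes\alpha+\alpha\otimes du)-(\partial_au)\,\alpha\otimes\alpha\big).
$$
Hence a term of the curvature that contains $j$ derivatives of $u$ in total also contains at least $j$ of the factors $\alpha\otimes1$ and $1\otimes\alpha$. Both factors have square zero. A nonzero term of $R(g_u)^n$ therefore contains at most two derivatives of $u$, and
$$
|R(g_u)^n|\leq C\big(1+|du|^2+|\nabla^2u|\big).
$$
The lemma follows from \eqref{eq:KR} and \eqref{eq:capacity}.
\end{proof}

The same mechanism allows us to collapse the Hopf fibers of a sphere locally; compare \cite{CG}.

\begin{lemma}\label{lem:collapse}
Suppose that a closed $4n$-manifold $M$ contains $S^l\times S^i\times D^q$ as a codimension-zero submanifold, with $l$ odd and $q\geq4$. Let $M'$ be obtained by replacing it with $S^l\times D^{i+1}\times S^{q-1}$. Then $\I_K(M')\leq\I_K(M)$.
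\end{lemma}

\begin{proof}
Write the round metric of $S^l$ as $h+\vartheta^2$, where $\vartheta$ is the Hopf connection form. By Lemma \ref{lem:prescribe}, we may start with an almost minimizing metric that equals $h+\vartheta^2+g_0$ near $S^l\times S^i\times\{0\}$, where $g_0$ is a metric on $S^i\times D^q$.

For $a\colon S^i\times D^q\to(0,1]$, consider the metric $h+a^2\vartheta^2+g_0$, and use an orthonormal coframe with $e^0=a\vartheta$. By the curvature formulas for a circle bundle, the components of $R$ with no index $0$ are $O(1)$. Those with one index $0$ are $O(1+|da|)$, and those with two are $O(1+|\nabla^2a|/a)$. A nonzero monomial of $R^n$ has at most two such indices, and the volume form carries a factor $a$. The energy density is therefore at most
$$
C\big(1+|da|^4+|\nabla^2a|^2/a\big)
$$
times the volume form of the product metric.

Let $u$ be the cutoff in \eqref{eq:capacity} for $S^i\times\{0\}\subset S^i\times D^q$, and take
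$$
a=\tau+(1-\tau)(1-u)^4,\qquad0<\tau<1.
$$
Since $a\geq(1-u)^4$, the density is at most $C(1+|du|^4+|\nabla^2u|^2)$, uniformly in $\tau$. By \eqref{eq:capacity}, we can fix $\delta$ so that this change of metric costs arbitrarily little for all $\tau$.

Now perform surgery on $S^i\times D^q$ inside the set $\{u=1\}$, and extend $g_0$ by any metric independent of $\tau$. On the new region, use the product of this metric with $h+\tau^2\vartheta^2$. Its curvature stays bounded as $\tau\to0$, and its volume is $O(\tau)$. Its energy therefore tends to zero.
\end{proof}

\begin{thm}[Surgery]\label{thm:surgery}
If $M'$ is obtained from a closed oriented $4n$-manifold $M$ by an oriented surgery of codimension at least four, then $\I_K(M')\leq\I_K(M)$.
\end{thm}

\begin{proof}
Let the surgery be performed on $S^k\times D^q$. The case $k=0$ is Lemma \ref{lem:sum}.

If $k$ is odd, take also the standard $S^k\times D^q\subset S^m$, whose complement is $D^{k+1}\times S^{q-1}$. Apply Lemma \ref{lem:collapse} to $M\sqcup S^m$, with $l=k$ and $i=0$. The result is $M'$.

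If $k\geq2$ is even, first perform surgery on two points of $S^k\times\{0\}$, using a gluing map that is the identity in the $D^q$ coordinates. This turns $S^k$ into $S^{k-1}\times S^1$, with trivial normal bundle. The rest of the modified $S^k\times D^q$ is $V\times S^{q-1}$, where
$$
V=(D^k\times S^1)\setminus\inte D^{k+1}
$$
is the trace of the surgery on $S^k$. Apply Lemma \ref{lem:collapse} with $l=k-1$ and $i=1$. Altogether, $S^k\times D^q$ has been replaced by
$$
\big(V\cup(S^{k-1}\times D^2)\big)\times S^{q-1}
=(S^{k+1}\setminus\inte D^{k+1})\times S^{q-1}=D^{k+1}\times S^{q-1}.
$$
The result is again $M'$.
\end{proof}

\begin{thm}[Sharpness of the Pontryagin bound]\label{thm:main}
For $n\geq2$, every closed connected oriented $4n$-manifold satisfies $\I_K(M)=\gamma_n|p_n(M)|$.
\end{thm}

\begin{proof}
Let $X\in\X$, and write $X=\partial V$ with $V$ compact, connected and parallelizable. Since $\dim V=4n+1\geq9$, framed surgery in the interior makes $V$ three-connected \cite{KM}. The pair $(V\setminus\inte D^{m+1},S^m)$ is then three-connected as well. Wall \cite{Wal} proved that an $r$-connected cobordism pair of dimension at least $r+4$ has a handle decomposition with no handles of index at most $r$. So our cobordism is built on $S^m$ from handles of index at least four.

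Read from the other end, it shows that $S^m$ is obtained from $X$ by adding disjoint spheres and performing surgeries of codimension at least four. These surgeries can be made to miss a small ball of $X$. The same operations then turn $M\#X$ into $M$, so Theorem \ref{thm:surgery} gives $\I_K(M)\leq\I_K(M\#X)$.

Take $X=kX_m$ and let $k\to\infty$. Theorem \ref{thm:stable} and Proposition \ref{prop:algebra} give
$$
\I_K(M)\leq b_K(M)=\gamma_n|p_n(M)|.
$$
The reverse inequality follows from \eqref{eq:aaz}.
\end{proof}

\begin{cor}
For $M$ as in Theorem \ref{thm:main}, $\inf\EK^-=\gamma_n\max\{0,-p_n(M)\}$. A metric on $M$ is an absolute minimizer of $\EK$ if and only if it is higher self-dual or higher anti-self-dual.
\end{cor}

\begin{proof}
By \eqref{eq:aaz}, $2\EK^\pm=\EK\pm\gamma_np_n(M)$. Both statements now follow from Theorem \ref{thm:main}.
\end{proof}

\end{document}
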